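# A short proof of the Schneider–Venjakob vanishing theorem for $SK_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Venjakob proved that $SK_1$ vanishes for the Iwasawa algebras of principal congruence subgroups of split reductive groups over $\mathbb Z_p$, for $p\ge5$. We give a short proof. A count of generators replaces their cohomological computations, and invariance under root automorphisms replaces their root system computations. One further paragraph extends the theorem to $p=3$.

## 1. Introduction

Throughout, $p$ is an odd prime. For a $p$-adic analytic pro-$p$ group $G$, put $\Lambda(G)=\varprojlim\mathbb Z_p[G/U]$ and $\Lambda^\infty(G)=\varprojlim\mathbb Q_p[G/U]$, where $U$ runs over the open normal subgroups. Define
$$SK_1(\Lambda(G))=\ker\bigl(K_1(\Lambda(G))\to K_1(\Lambda^\infty(G))\bigr).$$

Consider a split reductive Lie algebra in characteristic zero, with root system $\Phi$. Fix a *Chevalley order*
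$$\mathfrak g_{\mathbb Z}=\mathfrak h_{\mathbb Z}\oplus\bigoplus_{\alpha\in\Phi}\mathbb ZX_\alpha .$$
Here $(X_\alpha)$ is a Chevalley system, and $\mathfrak h_{\mathbb Z}$ is any lattice in the Cartan subalgebra that contains the coroots $H_\alpha$ and on which the roots take integer values.

**Theorem 1** (Schneider–Venjakob [SV, Thm. 7.1]). *Let $p\ge5$ and $n\ge1$. Let $G$ be the uniform pro-$p$ group with Lie algebra $p^n(\mathbb Z_p\otimes\mathfrak g_{\mathbb Z})$. Then $SK_1(\Lambda(G))=0$.*

These groups include the congruence subgroups $\ker(\mathcal G(\mathbb Z_p)\to\mathcal G(\mathbb Z/p^n))$ of every split reductive group scheme $\mathcal G$ over $\mathbb Z$.

### Previous work

For a Lie algebra $L$ over a commutative ring, let $D(L)\subseteq\bigwedge^2L$ be the span of all $x\wedge y$ with $[x,y]=0$. Consider the condition
$$\ker\Bigl(\textstyle\bigwedge^2L\xrightarrow{[\ ,\ ]}L\Bigr)=D(L).\tag{$*$}$$

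The only earlier proof of Theorem 1 that I know is that of [SV]. (Numbering and descriptions refer to the arXiv version.) It has two halves.

* A uniform group has trivial $SK_1$ if and only if its Lie algebra satisfies $(*)$ [SV, Thm. 4.5]. The proof uses Lazard's determination of $H^*(G,\mathbb F_p)$, an explicit cocycle computation of a connecting homomorphism, the theory of PF-groups, and Hall–Petrescu estimates comparing commutators with Lie brackets.
* Chevalley orders satisfy $(*)$ over any ring in which $6$ is invertible [SV, Thm. 6.4]. The proof uses an inspection of the root tables, a case distinction on root strings, and a long computation with an explicit ten-term element.

For complex semisimple Lie algebras, $(*)$ is due to Kostant [K, Cor. 5.1]. It has also been studied under the name "zero product determined", notably for parabolic subalgebras over algebraically closed fields of characteristic zero [WYC, BH]. Those results do not give the integral statement needed here.

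### What is new

We keep condition $(*)$ and give new proofs of both halves.

* On the Lie side, we use that $D(L)$ is stable under automorphisms. This produces all the required relations, with no classification, case analysis by type, or structure constants (§2).
* On the group side, we show that the derived subgroup of the relevant central extension is powerful and needs no more generators than its dimension. It is therefore torsion-free, and the vanishing follows (§§3–4). None of the four tools in the first item above is used.

Sections 2–4 are the complete proof. They use no result of [SV]. The inputs are textbook facts on Chevalley bases and uniform groups, together with the two general $K$-theoretic results from which [SV] also starts.

Section 5 is not needed for Theorem 1. It extends the theorem to $p=3$, which is not covered by [SV, Thm. 7.1], and recovers the necessity of $(*)$.

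Two ideas on the group side are borrowed. Central extensions in which commuting pairs lift to commuting pairs go back to Oliver [O]; see also [JM]. The observation that a central extension of a powerful group has powerful derived subgroup comes from Lubotzky and Mann's work on Schur multipliers [LM]; see also [KMT, Thm. A]. We include its proof.

## 2. Chevalley algebras satisfy $(*)$

Let $\Delta\subseteq\Phi$ be a set of simple roots. We use the sign convention $[X_\alpha,X_{-\alpha}]=-H_\alpha$ and the following standard facts [B, VI §1; VIII §§2, 12].

* The map $u_\alpha=\exp(\operatorname{ad}X_\alpha)$ is an automorphism of $\mathfrak g_{\mathbb Z}$.
* The automorphism $n_\alpha=u_\alpha u_{-\alpha}u_\alpha$ sends $X_\beta$ to $\pm X_{s_\alpha\beta}$, where $s_\alpha$ is the reflection in $\alpha$.
* Every root is the image of a simple root under a product of simple reflections.
* If $\beta\ne\pm\alpha$, then $\alpha(H_\beta)\beta(H_\alpha)\in\{0,1,2,3\}$.

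**Proposition 2.** *Let $R$ be a commutative ring in which $6$ is invertible. Then $\mathfrak g=R\otimes\mathfrak g_{\mathbb Z}$ satisfies $(*)$.*

*Proof.* Put $\mathfrak h=R\otimes\mathfrak h_{\mathbb Z}$ and $D=D(\mathfrak g)$. Every automorphism of $\mathfrak g$ preserves $D$. Both $\mathfrak g$ and $\bigwedge^2\mathfrak g$ are graded by the root lattice. Steps 1–3 show that
$$N=D+\sum_{\beta\in\Phi}R\,H_\beta\wedge X_\beta+\sum_{\alpha\in\Delta}R\,X_\alpha\wedge X_{-\alpha}\tag{1}$$
is all of $\bigwedge^2\mathfrak g$. (These generators and Step 1 are as in [SV].)

*Step 1: $N$ contains $\mathfrak h\wedge\mathfrak g$.* Indeed, $\mathfrak h$ is abelian, and for $h\in\mathfrak h$ the element $h-\frac12\beta(h)H_\beta$ commutes with $X_\beta$.

*Step 2: $N$ contains every homogeneous element of nonzero degree.* For roots $\beta\neq\pm\alpha$, put
$$h=2H_\alpha-\beta(H_\alpha)H_\beta .$$
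Then $\beta(h)=0$, and $\alpha(h)=4-\alpha(H_\beta)\beta(H_\alpha)\in\{1,2,3,4\}$ is a unit. So $D$ contains $h\wedge X_\beta$, and hence also
$$u_\alpha(h\wedge X_\beta)=h\wedge u_\alpha X_\beta-\alpha(h)\,X_\alpha\wedge u_\alpha X_\beta .$$
By Step 1,
$$X_\alpha\wedge u_\alpha X_\beta\in N\qquad(\beta\ne\pm\alpha).\tag{2}$$
Since $u_\alpha$ restricts to an automorphism of the module $\bigoplus_{\beta\ne\pm\alpha}RX_\beta$, it follows that $X_\alpha\wedge X_\beta\in N$ for all $\beta\ne\pm\alpha$. With Step 1, this proves the claim.

*Step 3: $N$ contains every $X_\beta\wedge X_{-\beta}$.* We first check that $u_\alpha N\subseteq N$ for $\alpha\in\pm\Delta$. We know that $u_\alpha D=D$. Let $w$ be one of the other generators in (1), of degree $\mu\in\Phi\cup\{0\}$. Then $u_\alpha w-w$ is a sum of terms of degrees $\mu+k\alpha$ with $k\ge1$.

If $\mu\neq-\alpha$, these degrees are nonzero, so $u_\alpha w\in N$ by Step 2. If $\mu=-\alpha$, then $w=H_{-\alpha}\wedge X_{-\alpha}$. As $u_\alpha$ preserves the span of $X_\alpha,H_\alpha,X_{-\alpha}$, the element $u_\alpha w$ is a combination of $H_\alpha\wedge X_{\pm\alpha}$ and $X_\alpha\wedge X_{-\alpha}$. These all lie in $N$.

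Thus $n_\alpha N\subseteq N$ for $\alpha\in\Delta$. The set of roots $\beta$ with $X_\beta\wedge X_{-\beta}\in N$ is therefore stable under the simple reflections. It contains $\Delta$, so it equals $\Phi$. Hence $N=\bigwedge^2\mathfrak g$.

*Step 4: conclusion.* Let $\omega$ lie in the kernel of the bracket, and write
$$\omega\equiv\sum_{\beta\in\Phi}b_\beta\,H_\beta\wedge X_\beta+\sum_{\alpha\in\Delta}a_\alpha\,X_\alpha\wedge X_{-\alpha}\pmod D .$$
The coefficient of $X_\beta$ in the bracket of $\omega$ is $2b_\beta$, so every $b_\beta$ is zero. The difference of two simple roots is never a root, so
$$\omega\equiv x\wedge y\pmod D,\qquad x=\sum_{\alpha\in\Delta}a_\alpha X_\alpha,\quad y=\sum_{\alpha\in\Delta}X_{-\alpha}.$$
Taking brackets gives $[x,y]=0$. Hence $\omega\in D$. ∎

## 3. Central extensions of uniform groups

All subgroups of pro-$p$ groups are taken closed. We write $P'$ for the derived subgroup of $P$, $\gamma_i(P)$ for its lower central series, and $P^m$ for the subgroup generated by $m$-th powers. The minimal number of topological generators is $d(P)=\dim_{\mathbb F_p}P/P^pP'$. Group commutators are written $c(x,y)=x^{-1}y^{-1}xy$.

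A pro-$p$ group $P$ is *powerful* if $P'\le P^p$. It is *uniform* if, in addition, it is finitely generated and the indices $|P^{p^i}:P^{p^{i+1}}|$ are all equal. We use the following standard facts from [DDMS].

**(U1)** A finitely generated powerful group $P$ is $p$-adic analytic. The indices $|P^{p^i}:P^{p^{i+1}}|$ form a non-increasing sequence, which starts at $p^{d(P)}$ and stabilizes at $p^{\dim P}$. The group is uniform if and only if it is torsion-free. Dimension is additive in extensions of analytic pro-$p$ groups. [Thm. 3.6, §4.1, Ch. 8]

In particular, *a finitely generated powerful group with $d(P)\le\dim P$ is torsion-free.*

**(U2)** The Lie algebra $L$ of a uniform group $G$ is the set $G$ with the operations $ax=x^a$ for $a\in\mathbb Z_p$, and
$$x+y=\lim_k\,(x^{p^k}y^{p^k})^{1/p^k},\qquad [x,y]=\lim_k\,c(x^{p^k},y^{p^k})^{1/p^{2k}} .$$
It is free of rank $\dim G$ over $\mathbb Z_p$. The identity map induces an isomorphism $G/G^p\cong L/pL$, and the group law is given by the Campbell–Hausdorff series. [§§4.3, 4.5, 9.4]

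The limit formulas and the Campbell–Hausdorff series have two immediate consequences. First, two elements commute in $G$ if and only if they commute in $L$. Second, the continuous homomorphisms $G\to\mathbb Z_p$ are exactly the linear forms on $L$ that vanish on $[L,L]$. So $G/G'$ and $L/[L,L]$ have the same $\mathbb Z_p$-rank, which gives
$$\dim G'=\operatorname{rank}\,[L,L].\tag{3}$$

**Lemma 3.** *Let $G$ be a uniform group whose Lie algebra $L$ satisfies $(*)$. Let $1\to Z\to E\to G\to1$ be a central extension of pro-$p$ groups with $Z$ finite. Suppose that two elements of $E$ commute whenever their images in $G$ commute. Then $Z\cap E'=1$.*

*Proof.* Put $P=E'$ and $r=\operatorname{rank}\,[L,L]$. The group $P$ maps onto $G'$ with finite kernel, so $\dim P=r$ by (3). We show that $P$ is powerful and that $d(P)\le r$. Then $P$ is torsion-free by (U1), so it meets the finite group $Z$ trivially.

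*Step 1: $\gamma_3(E)\le P^p$, and so $P$ is powerful.* The group $\bar E=E/P^p\gamma_4(E)$ has class at most $3$, and its derived subgroup has exponent dividing $p$. In $\bar E$, induction on $k$ gives
$$c(x^k,y)=c(x,y)^k\,c(c(x,y),x)^{\binom k2}.$$
For $k=p$ the right side is $1$, because $p$ is odd. So the image of $E^pZ$ in $\bar E$ is central.

Since $G'\le G^p$, we have $P\le E^pZ$. Hence $\gamma_3(E)\le P^p\gamma_4(E)$. Thus $\gamma_3=\gamma_4$ in the pro-$p$ group $E/P^p$, which forces $\gamma_3(E/P^p)=1$.

*Step 2: $d(P)\le r$.* By Step 1, the group $E/P^p$ has class at most $2$. So the commutator is an alternating bimultiplicative map from $E\times E$ to the $\mathbb F_p$-vector space $P/P^p$. In each variable it factors through $E/E^pZ=G/G^p=L/pL$. It therefore induces a surjection
$$\textstyle\bigwedge^2L\longrightarrow P/P^p .$$
If $[x,y]=0$, then $x$ and $y$ commute in $G$, so their lifts commute in $E$. Thus the surjection kills $D(L)$. By $(*)$,
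$$\textstyle\bigwedge^2L/D(L)\cong[L,L]\cong\mathbb Z_p^{\,r}.$$
Hence $d(P)\le r$. ∎

## 4. Proof of Theorem 1

Put $T=\mathbb Q_p/\mathbb Z_p$. For a finite $p$-group $H$, let $B(H)\subseteq H^2(H,T)$ consist of the classes that vanish on every abelian subgroup. We use two general results.

**(K1)** For a finite $p$-group $H$, the group $SK_1(\mathbb Z_p[H])$ is naturally isomorphic to the cokernel of $\bigoplus_AH_2(A,\mathbb Z)\to H_2(H,\mathbb Z)$, where $A$ runs over the abelian subgroups (Oliver [O, Prop. 8.4, Thm. 8.6]). Equivalently, its Pontryagin dual is $B(H)$.

**(K2)** For a $p$-adic analytic pro-$p$ group $G$, we have $SK_1(\Lambda(G))=\varprojlim SK_1(\mathbb Z_p[G/U])$. This is [SV2, Cor. 3.2], and rests on the continuity of $K_1$ [FK, Prop. 1.5.1].

So the Pontryagin dual of $SK_1(\Lambda(G))$ is $\varinjlim B(G/U)$, the limit being taken along inflation. View a cocycle $f$ on $G/U$ as a function on $G\times G$. Its class vanishes in the limit exactly when
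$$f(g,h)=\varphi(g)+\varphi(h)-\varphi(gh)\tag{4}$$
for some locally constant function $\varphi:G\to T$.

**Proposition 4.** *If $G$ is uniform and its Lie algebra satisfies $(*)$, then $SK_1(\Lambda(G))=0$.*

*Proof.* Let $f$ be a normalized cocycle representing a class in some $B(G/U)$. Its values lie in a finite subgroup $Z\subset T$. Form the central extension $E=Z\times G$ with multiplication
$$(a,g)(b,h)=(a+b+f(g,h),\,gh).$$
A coboundary on an abelian group is symmetric, so $f(g,h)=f(h,g)$ whenever $g$ and $h$ commute. Thus $E$ satisfies the hypothesis of Lemma 3, and $Z$ embeds in $E/E'$.

By Pontryagin duality, the inclusion $Z\subset T$ extends to a continuous character $\chi:E\to T$. Then $\varphi(g)=\chi(0,g)$ satisfies (4). Hence $\varinjlim B(G/U)=0$. ∎

*Proof of Theorem 1.* By Proposition 2, $\mathfrak g=\mathbb Z_p\otimes\mathfrak g_{\mathbb Z}$ satisfies $(*)$. The Lie algebra $p^n\mathfrak g$ is isomorphic to $\mathfrak g$ with its bracket multiplied by $p^n$. This rescaling changes neither side of $(*)$, so Proposition 4 applies. ∎

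## 5. Two complements

### The prime 3

**Theorem 5.** *Proposition 2 holds whenever $2$ is invertible in $R$. Consequently Theorem 1 also holds for $p=3$.*

*Proof.* Lemma 3 and Proposition 4 hold for all odd $p$. In §2, invertibility of $3$ was used only to prove (2) when $\alpha(H_\beta)\beta(H_\alpha)=1$. In that case $\alpha$ and $\beta$ have equal length, and the roots in their plane form a system of type $A_2$ or $G_2$. We may assume that $\sigma=\alpha+\beta$ is a root, since otherwise $X_\alpha\wedge u_\alpha X_\beta=X_\alpha\wedge X_\beta\in D$.

Suppose that $\alpha$ and $\beta$ are short roots of $G_2$. Let $\delta$ be a long root in their plane orthogonal to $\beta$. Then $\beta(H_\delta)=0$ and $\alpha(H_\delta)=\pm1$, so the proof of (2) works with $h=H_\delta$.

Otherwise the only roots in $\mathbb Z\alpha+\mathbb Z\beta$ are $\pm\alpha,\pm\beta,\pm\sigma$. Then $[X_\alpha,X_\sigma]=[X_{-\alpha},X_\beta]=0$, and Chevalley's relations give $[X_{-\alpha},X_\sigma]=\varepsilon X_\beta$ with $\varepsilon=\pm1$. For $t=\pm1$, the module $D$ contains
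$$u_{-\alpha}^{\,t}(X_\alpha\wedge X_\sigma)=(X_\alpha+tH_\alpha+X_{-\alpha})\wedge(X_\sigma+t\varepsilon X_\beta).$$
Half the difference of these two elements is
$$\varepsilon X_\alpha\wedge X_\beta+H_\alpha\wedge X_\sigma+\varepsilon X_{-\alpha}\wedge X_\beta .$$
The last two terms lie in $N$, so $X_\alpha\wedge X_\beta\in N$. Since $u_\alpha X_\beta=X_\beta\pm X_\sigma$, this gives (2). ∎

### Necessity of $(*)$

The converse of Proposition 4 also follows from a count of generators. This recovers all of [SV, Thm. 4.5].

**Proposition 6.** *If $G$ is uniform and $SK_1(\Lambda(G))=0$, then its Lie algebra $L$ satisfies $(*)$.*

*Proof.* Put $M=\bigwedge^2L/D(L)$ and $r=\operatorname{rank}\,[L,L]$, and embed $\mathbb F_p$ in $T$. Any $f\in\operatorname{Hom}(M,\mathbb F_p)$ is an alternating bilinear form on $L/pL=G/G^p$. It is therefore a $2$-cocycle on $G$, and it vanishes on commuting pairs.

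The set $\{c(g,h):f(g,h)\ne0\}$ is compact and does not contain $1$. So it is disjoint from some open normal subgroup $U\le G^p$. Then $f$ vanishes identically on the abelian subgroups of $G/U$, and so defines a class in $B(G/U)$. By hypothesis, (4) holds for some $\varphi$.

Since $G'\le G^p$, equation (4) gives $\varphi(gz)=\varphi(g)+\varphi(z)$ for $g\in G$ and $z\in G'$. Using $gh=hg\,c(g,h)$, we get
$$2f(g,h)=f(g,h)-f(h,g)=-\varphi(c(g,h)).$$
So $f=\psi\circ c$ for the continuous homomorphism $\psi=-\frac12\varphi|_{G'}$. It takes values in $\mathbb F_p$, because commutators generate $G'$. It follows that $\dim\operatorname{Hom}(M,\mathbb F_p)\le d(G')$.

Step 1 of Lemma 3 does not use $(*)$. Applied with $Z=1$, it shows that $G'$ is powerful. As a closed subgroup of $G$, the group $G'$ is finitely generated and torsion-free. Thus $d(G')=\dim G'=r$ by (U1) and (3).

By Nakayama's lemma, $M$ is generated by $r$ elements. Its surjection onto $[L,L]\cong\mathbb Z_p^{\,r}$ is therefore an isomorphism. ∎
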